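\documentclass{llncs}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A Short Proof of the Lower Bound for\\ String Crafting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Bodlaender and van der Zanden proved that, under the Exponential Time
Hypothesis, {\sc String Crafting} has no $2^{o(|s|/\log |s|)}$-time algorithm,
even if the strings to be arranged are palindromes with a $1$ at both ends.
We give a simpler proof. A formula is written as a word in which each literal
of clause $j$ appears as the palindrome $\#j\#$, and two literals contradict
each other exactly when they share a $\#$. The pieces to be arranged are one
such palindrome per clause and the letters that are left over.

The reduction is unconditional, and every solution of its instances spells $s$
exactly. As a result, the lower bounds for {\sc Subgraph Isomorphism} and
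{\sc (Topological) Minor} on caterpillars hold even when the two graphs have
the same number of vertices.
\end{abstract}

\section{Introduction}

For several embedding problems on sparse graphs, running times of the form
$2^{O(n/\log n)}$ arise naturally. Bodlaender, Nederlof and van der Zanden
\cite{bnz} solved {\sc Subgraph Isomorphism} on $H$-minor free graphs within
this time, and matched it with a lower bound under the Exponential Time
Hypothesis (ETH). Bodlaender and van der Zanden \cite{bz} then isolated the
source of the hardness in a problem on binary strings, {\sc String Crafting}.
Their main theorem \cite[Theorem~1]{bz} is a $2^{\Omega(|s|/\log|s|)}$ lower
bound for this problem. From it they derive bounds for subgraphs and minors of
caterpillars, for decompositions with few bags, and for intervalizing
$5$-coloured trees.

Their proof, the simplest that we know of, uses three families of strings: one
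selects truth values, one checks clauses and one fills gaps. The clause lists
of opposite literals are padded to equal length. Identifiers contain their own
complements, and a lemma shows that each can be placed only on a copy of
itself. The two directions of the reduction are then argued separately, by
following where the strings can go.

We prove the same theorem without selection strings, variable identifiers,
padding or complements. After the textbook step of splitting variables, each
variable contributes seven letters to a word, and each clause contributes one
piece of three letters. All other pieces are single letters, chosen so that the
pieces together have the same letters as the word. This choice does two jobs.
It makes any packing of the clause pieces extend to a full arrangement. It also
turns the inequalities of {\sc String Crafting} into equalities, so that the
binary code no longer has to prevent one letter from fitting under another.
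Correctness is then a short chain of equivalences.

Several ingredients are known. The splitting of variables is due to Tovey
\cite{tovey}, and viewing satisfiability as a consistent choice of one literal
per clause goes back to Karp \cite{karp}. Representing contradictory literals
by overlapping intervals is familiar from scheduling \cite{spieksma}. In
particular, van Bevern et al.\ \cite{bevern} reduce {\sc 3-Satisfiability} to
interval selection with conflicts that form paths on at most three vertices, as
ours do; see also the hardness of rainbow matchings in paths \cite{le}.
Deciding whether a word is a concatenation of given blocks is the {\sc Exact
Block Cover} problem, which Jiang et al.\ \cite{jiang} showed to be NP-complete
on binary strings. Mirrored identifiers of logarithmic length come from
\cite{bz}. Our contribution is to realize the conflicts by the palindromes
$\#j\#$ and to combine this with the choice of leftover letters.

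Refutations of the ETH were announced in 2026; see \cite{mit} for an account.
Taken literally, they make every statement conditional on the ETH vacuous. We
do not use them. We prove an unconditional reduction (Theorem~\ref{thm:red}),
which transfers any lower bound for {\sc 3-Satisfiability}, and deduce from it
the theorem as stated in \cite{bz} (Theorem~\ref{thm:eth}).

\section{Preliminaries}

\paragraph*{Strings.}
We write $|u|$ for the length of a string $u$, $u(i)$ for its $i$th letter and
$u^R$ for its reversal; $u$ is a \emph{palindrome} if $u=u^R$. For binary
strings of equal length, $u\le v$ means that $u(i)\le v(i)$ for all $i$. Given
strings $t_1,\ldots,t_k$ and a permutation $\Pi$ of $\{1,\ldots,k\}$, we write
$t^\Pi$ for the concatenation $t_{\Pi(1)}\cdots t_{\Pi(k)}$.

\paragraph*{Satisfiability.}
An instance of {\sc 3-Satisfiability} is a CNF formula with one to three
literals per clause. The ETH asserts that, for some $\delta>0$, instances with
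$n$ variables cannot be decided in $O(2^{\delta n})$ time. Our only external
result is the standard consequence of the sparsification lemma \cite{ipz},
on which \cite{bz} also relies: \emph{if the ETH holds, then no algorithm
decides instances with $m$ clauses in $2^{o(m)}$ time.}

\paragraph*{Graphs.}
A \emph{caterpillar} is a path with leaves attached to it. A graph $P$ is a
\emph{minor} of $G$ if it can be obtained from a subgraph of $G$ by contracting
edges, and a \emph{topological minor} of $G$ if some subdivision of $P$ is a
subgraph of $G$, in both cases up to isomorphism.

\section{String Crafting and Orthogonal Vector Crafting}

The two problems of \cite{bz} are as follows.

\begin{verse}
{\sc String Crafting}\\
{\bf Given:} Binary strings $s,t_1,\ldots,t_k$ with $|s|=|t_1|+\cdots+|t_k|$.\\
{\bf Question:} Does some permutation $\Pi$ satisfy $t^\Pi\le s$?
\end{verse}

\noindent
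{\sc Orthogonal Vector Crafting} has the same input, and asks for a permutation
$\Pi$ such that $t^\Pi$ and $s$ have no $1$ in a common position.

\begin{theorem}\label{thm:red}
An instance of {\sc 3-Satisfiability} with $m$ clauses can be transformed in
polynomial time into an equivalent instance of {\sc String Crafting} with
$|s|=O(m\log m)$. Each $t_i$ is a palindrome of length at least two that starts
and ends with a $1$, and the $t_i$ together contain as many $1$'s as $s$.
\end{theorem}

\begin{proof}
Let the formula have $\ell$ literal occurrences, so that $m\le \ell\le 3m$.
Replace the occurrences of each variable $x$ by new variables $x_1,\ldots,x_d$,
one per occurrence, and add the clauses
$(\neg x_1\vee x_2),\ldots,(\neg x_d\vee x_1)$. These say precisely that
$x_1=\cdots=x_d$, so satisfiability is preserved. The new formula $\varphi$ has
$\ell$ variables and $m+\ell$ clauses, which we number $1,\ldots,m+\ell$. Every
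variable $y$ of $\varphi$ occurs twice with one sign, say in clauses $a_y$ and
$c_y$, and once with the opposite sign, say in clause $b_y$. (These clauses
need not be distinct.)

Take as letters the clause numbers and a separator $\#$. Let $w$ be the
concatenation, over all variables $y$, of the blocks
\[
   \#\;a_y\;\#\;b_y\;\#\;c_y\;\#\,.
\]
The \emph{pieces} $p_1,\ldots,p_k$ are the word $\#j\#$ for each clause $j$,
and as many single letters as are needed for the pieces together to contain
each letter exactly as often as $w$ does. This is possible because $w$ contains
every clause number, and contains $4\ell\ge 2(m+\ell)$ separators.

\begin{lemma}\label{lem:word}
The formula $\varphi$ is satisfiable if and only if $p^\Pi=w$ for some $\Pi$.
\end{lemma}

\begin{proof}
A CNF formula is satisfiable if and only if we can choose a literal from each
clause so that no two chosen literals are contradictory. The literals of clause
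$j$ correspond to the occurrences of $\#j\#$ in $w$. Two such occurrences
overlap exactly when one is centred on some $b_y$ and the other on the
neighbouring $a_y$ or $c_y$, that is, exactly when their literals are
contradictory. So $\varphi$ is satisfiable if and only if the pieces $\#j\#$
have pairwise disjoint occurrences in $w$. Any permutation with $p^\Pi=w$ gives
such occurrences. Conversely, such occurrences give a permutation with
$p^\Pi=w$, since the letters they leave uncovered are exactly the single-letter
pieces. \qed
\end{proof}

It remains to write the letters in binary. Let
$q=\lceil\log_2(m+\ell+1)\rceil$, assign distinct $q$-bit strings $u_z$ to the
letters $z$, and put
\[
   h(z)=1\cdot u_z\cdot u_z^R\cdot 1 .
\]
Applying $h$ letter by letter, let $s=h(w)$ and $t_i=h(p_i)$. Then
$|s|=7\ell(2q+2)=O(m\log m)$. The pieces and the code words are palindromes, so
each $t_i$ is a palindrome, and it starts and ends with a $1$.

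For every $\Pi$, the words $p^\Pi$ and $w$ have the same letters with the same
multiplicities. Hence $t^\Pi$ and $s$ have the same length and the same number
of $1$'s, and
\[
   t^\Pi\le s \iff t^\Pi=s \iff p^\Pi=w ,
\]
where the second step holds because the code words are distinct and of equal
length. Lemma~\ref{lem:word} now shows that the instances are equivalent. \qed
\end{proof}

\begin{theorem}[{\cite[Theorems 1 and 2]{bz}}]\label{thm:eth}
Under the ETH, neither {\sc String Crafting} nor {\sc Orthogonal Vector
Crafting} has a $2^{o(|s|/\log|s|)}$-time algorithm, even on instances in which
every $t_i$ is a palindrome that starts and ends with a $1$.
\end{theorem}

\begin{proof}
In Theorem~\ref{thm:red} we have $|s|/\log|s|=O(m)$. Such an algorithm for
{\sc String Crafting} would therefore decide {\sc 3-Satisfiability} in
$2^{o(m)}$ time, contrary to the ETH. Flipping all bits of $s$ turns either
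problem into the other. \qed
\end{proof}

The variant of \cite{bz} in which each $t_i$ starts and ends with a $0$ follows
by taking $h(z)=0\cdot u_z\cdot u_z^R\cdot 0$.

\section{Lower Bounds for Graph Embedding Problems}

The reductions of \cite{bz} from the two crafting problems can start from
Theorem~\ref{thm:eth} unchanged. We revisit only their caterpillar
construction. On our instances it gives a spanning subgraph problem, and the
statements about minors become immediate.

\begin{theorem}\label{thm:graphs}
An instance of {\sc 3-Satisfiability} with $m$ clauses can be transformed in
polynomial time into a caterpillar $G$ of maximum degree $3$ and a disjoint
union $P$ of caterpillars, both on $n=O(m\log m)$ vertices, such that $P$ is
isomorphic to a subgraph of $G$ if and only if the formula is satisfiable. The
same graphs work for minors and topological minors. Under the ETH, none of
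these three problems has a $2^{o(n/\log n)}$-time algorithm on such instances.
\end{theorem}

\begin{proof}
For a binary string $u$, let $K(u)$ be a path $v_1,\ldots,v_{|u|}$ with one
leaf attached to each $v_i$ for which $u(i)=1$. Take the instance of
Theorem~\ref{thm:red}, let $G=K(s)$, and let $P$ be the disjoint union of the
$K(t_i)$. Both graphs have $|s|$ path vertices, and they have equally many
leaves.

If the instance has a solution $\Pi$, then $t^\Pi=s$. Deleting the path edges
of $G$ between consecutive strings leaves a copy of $P$.

Conversely, consider an embedding of $P$ in $G$. Since each $t_i$ starts and
ends with a $1$ and has length at least two, every path vertex of $P$ has
degree at least two, and so is mapped to a path vertex of $G$. By counting, the
paths of $P$ partition the path of $G$, and leaves are mapped to leaves. Let
$\Pi$ list the $K(t_i)$ in their order along $G$. Their directions do not
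matter, as the $t_i$ are palindromes. Wherever $P$ has a leaf, so does $G$,
which means that $t^\Pi\le s$.

Finally, $P$ and $G$ have the same number of vertices, so no edge of $G$ can be
contracted and no edge of $P$ can be subdivided. The three containment
relations thus coincide. The lower bound follows from $n/\log n=O(m)$. \qed
\end{proof}

\section{Conclusions}

The hardness of {\sc String Crafting} is already present in a small special
case: spelling a word exactly with single letters and palindromes of the form
$\#j\#$. Over a large alphabet this takes a word of linear length, and the
logarithmic factor is just the cost of writing its letters in binary.

By Theorem~\ref{thm:red}, an algorithm for {\sc String Crafting} with
nondecreasing running time $T(|s|)$ decides {\sc 3-Satisfiability} in time
$T(O(m\log m))+m^{O(1)}$, whatever the status of the ETH. Like the original
reduction, ours can therefore also be combined with the weaker Satisfiability
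Hypothesis of Stearns and Hunt \cite{sh}, as is done in \cite{mit}. We have not
considered the converse question, whether faster algorithms for satisfiability
improve on the $2^{O(|s|/\log|s|)}$-time algorithm of \cite{bz}.

\end{document}
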